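\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}[prop]{Lemma}

\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ep}{\epsilon}
\newcommand{\lam}{\lambda}
\newcommand{\A}{\mathbb{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Gcal}{\mathcal{G}}
\newcommand{\Ycal}{\mathcal{Y}}
\newcommand{\m}{\mathbf{m}}

\begin{document}

\title[Discrete spherical averages]{Discrete spherical averages in three dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle
\begin{abstract}
We determine, up to a factor $R^\ep$, all the $\ell^p\to\ell^q$ norms of the average over the lattice points on a sphere of radius $R$ in $\Z^3$. The argument counts walks of length five. It relies on the weak Bombieri--Lang conjecture over $\Q$, a proof of which has recently been announced.
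\end{abstract}

\section{Introduction}
Averaging over a sphere in $\R^d$ improves integrability. By work of Strichartz \cite{Str} and Littman \cite{Lit}, convolution with surface measure maps $L^p$ to $L^q$ exactly when $(1/p,1/q)$ lies in the closed triangle with vertices $(0,0)$, $(1,1)$ and $(\frac{d}{d+1},\frac1{d+1})$. The discrete counterpart, whose maximal function was studied by Magyar, Stein and Wainger \cite{MSW}, is
\[ A_Rf(x)=\frac1{|S_R|}\sum_{m\in S_R}f(x-m),\qquad S_R=\{m\in\Z^d:|m|=R\},\]
where $R^2$ is a positive integer. Here the problem is to find how fast the norm of $A_R:\ell^p\to\ell^q$ decays with $R$. Hughes \cite{Hug} and Kesler and Lacey \cite{KL} found the rate for $q=p'$ and $\frac{d+1}{d-1}<p\le 2$ in dimensions $d\ge4$. Han and Yang \cite{HaY} extended it to the largest possible range.

\begin{theorem}[Han and Yang]\label{thm_HY}
Let $d\geq4$, and if $d=4$ suppose that $4\nmid R^2$. For $\frac{d+2}{d}\le p\le2$ and every $\ep>0$,
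\[ \|A_Rf\|_{\ell^{p'}(\Z^d)}\lesssim R^{-d(2/p-1)+\ep}\|f\|_{\ell^p(\Z^d)}.\]
\end{theorem}

(Throughout, implied constants may depend on $\ep$ and the exponents but not on $R$, and $\ep$ may change from line to line.)

A circle contains only $O(R^\ep)$ lattice points, so there is no power decay when $d=2$. This leaves $d=3$, which is the subject of this paper. We use the following statement.

\smallskip
\noindent\textbf{(BL)} \emph{If $W$ is a geometrically irreducible variety over $\Q$, of positive dimension and of general type, then $W(\Q)$ is not Zariski dense in $W$.}
\smallskip

This is the weak Bombieri--Lang conjecture. Davidson and Wooley \cite[Theorem 1.1]{DW} now state it as a theorem, deducing it from another recent preprint, and Huang and Yu rely on it in that form. We follow the account in \cite[Section 1]{HuY} and have not verified the announced proof. We therefore display (BL) as a hypothesis: our two theorems are unconditional only if that proof is correct. It is used once, in Lemma \ref{lem_unif}.

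\begin{theorem}\label{thm_main}
Assume \textup{(BL)}. Let $d=3$, $R^2\not\equiv0,4,7\pmod 8$ and $1\le p\le q\le\infty$, and put
\[\sigma=\min\{3(1/p-1/q),\ 1/p,\ 1-1/q\}.\]
Then for every $\ep>0$,
\[ R^{-\sigma-\ep}\lesssim\|A_R\|_{\ell^p(\Z^3)\to\ell^q(\Z^3)}\lesssim R^{-\sigma+\ep}.\]
In particular the inequality of Theorem \ref{thm_HY} holds in $\Z^3$ for $5/3\le p\le 2$, and fails for $p<5/3$.
\end{theorem}

The congruence condition excludes radii for which $S_R$ is empty or is a dilate of a smaller sphere. No such condition is needed for the underlying bound on repeated distances. For finite $E,F\subset\Z^3$ write
\[ I(E,F)=\#\{(x,y)\in E\times F:|x-y|=R\}.\]

\begin{theorem}\label{thm_inc}
Assume \textup{(BL)}. For every positive integer $R^2$, all finite $E,F\subset\Z^3$ and every $\ep>0$,
\[ I(E,F)\lesssim R^{2/5+\ep}(|E||F|)^{3/5}.\]
\end{theorem}

We briefly place these results among earlier ones. The proofs in \cite{Hug}, \cite{KL} and \cite{HaY} all depend on the circle method, which approximates the multiplier of $A_R$ with an error $O(R^{(3-d)/2+\ep})$. For $d=3$ this is no better than the trivial bound, and we know of no result in the literature that gives the rate $R^{-3(2/p-1)+\ep}$ on $\Z^3$ for any $p<2$.

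Our proof uses no exponential sums. We reduce Theorem \ref{thm_inc} to counting solutions of a Diophantine system by Christ's method of refinements \cite{Chr}, in the discrete form used by Oberlin \cite{Obe} and Pierce \cite{Pie}. The closest earlier work is that of Huang and Yu \cite{HuY} on averages along $k$th powers. They count walks that avoid an exceptional hypersurface, and apply a bound for a single diagonal equation that Davidson and Wooley \cite{DW} derive from (BL). We take this plan from those two papers.

For the sphere, the equation is replaced by a system of quadrics whose locus at infinity is singular. The main new point is that for walks of length five these singularities are canonical, and that five steps give exactly the sharp exponent. A second difference is that the exceptional set may now remove about $R^{1/2}$ choices at each step, rather than boundedly many. An elementary estimate turns out to cover just the range of degrees in which this matters.

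Section \ref{sec_red} reduces Theorem \ref{thm_main} to Theorem \ref{thm_inc}, and Section \ref{sec_iter} reduces the latter to a bound for the number of walks. That bound is proved in Section \ref{sec_count} from two lemmas, which occupy Sections \ref{sec_geom} and \ref{sec_unif}. Section \ref{sec_other} comments on walks of other lengths, and Section \ref{sec_nec} gives the lower bounds.

\section{Reduction of the problem}\label{sec_red}
From now on $d=3$ and $S=S_R$. For complex vectors, $|m|^2$ denotes the polynomial $m\cdot m$. Let $\Sigma_R\subset\C^3$ be the irreducible quadric $|m|^2=R^2$. We need three standard counts.

\begin{lemma}\label{lem_basic}
\textup{(a)} $|S|\lesssim R^{1+\ep}$.

\textup{(b)} If $u\in\Z^3$ is nonzero, then $|S\cap(S+u)|\lesssim R^\ep$.

\textup{(c)} A polynomial of degree at most $D$ that does not vanish identically on $\Sigma_R$ has $O_{D,\ep}(R^{1/2+\ep})$ zeros in $S$.
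\end{lemma}

\begin{proof}
Uniformly in the integer $\Delta\geq1$, the equation $X^2+\Delta Y^2=n$ has $O((1+n)^\ep)$ integer solutions. Indeed, for $n\ge1$ an imaginary quadratic field has at most six units and at most $\tau(n)$ ideals of norm $n$. Fixing one coordinate of $m$ now gives (a).

In (b) we may suppose that $|u|\le2R$ and $u_3\neq0$. If $m,m-u\in S$, then $w=2m-u$ satisfies $w\cdot u=0$ and $|w|^2=4R^2-|u|^2$. Eliminating $w_3$ and writing $c=u_1^2+u_3^2$, we obtain
\[ (cw_1+u_1u_2w_2)^2+u_3^2|u|^2w_2^2=cu_3^2(4R^2-|u|^2).\]
The right side is $O(R^6)$, and (b) follows.

In (c) the zeros lie on irreducible curves in $\Sigma_R$ of total degree at most $2D$. A line in $\Sigma_R$ has at most one real point. A curve not defined over $\R$ has $O_D(1)$ real points, since they also lie on its conjugate. Finally, by Pila's theorem \cite{Pila}, an irreducible real curve of degree $\delta\geq 2$ has $O_{\delta,\ep}(R^{1/\delta+\ep})$ integer points in $[-R,R]^3$.
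\end{proof}

We now deduce the upper bound in Theorem \ref{thm_main} from Theorem \ref{thm_inc}. Put $T=|S|A_R$ and $r=5/3$. First let $f,g\ge0$ be supported on $O(R^3)$ points. The $n$th largest value of $f$ is at most $n^{-1/r}\|f\|_r$, so
\[ f\le\|f\|_r\sum_i2^{-i/r}\chi_{E_i},\qquad |E_i|\le2^i,\]
with $O(\log 2R)$ terms, and similarly for $g$. Theorem \ref{thm_inc} then gives
\begin{equation}\label{strong}
\langle Tf,g\rangle\lesssim R^{2/5+\ep}\|f\|_r\|g\|_r .
\end{equation}
For general $f,g\geq0$, tile $\Z^3$ by cubes $Q$ of side $\lceil R\rceil$ and apply (\ref{strong}) to $f\chi_{3Q}$ and $g\chi_Q$. Summing over $Q$ by the Cauchy--Schwarz inequality, and using $\ell^r\subset\ell^2$, we recover (\ref{strong}) without restriction on the supports.

For $R^2\not\equiv0,4,7\pmod8$, the theorems of Gauss and Siegel give $|S|\gtrsim R^{1-\ep}$ (see \cite{Gro}). Hence
\[\|A_R\|_{\ell^{5/3}\to\ell^{5/2}}\lesssim R^{-3/5+\ep},\qquad \|A_R\|_{\ell^1\to\ell^\infty}\lesssim R^{-1+\ep},\]
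while $A_R$ is a contraction on $\ell^1$ and on $\ell^\infty$. The point $(3/5,2/5)$ divides the region $0\le1/q\le1/p\le1$ into three triangles. Riesz--Thorin interpolation gives the decay exponent $3(1/p-1/q)$ on one of them, $1/p$ on the second, and $1-1/q$ on the third. Each of these is at least $\sigma$, as required.

\section{Iteration}\label{sec_iter}
Write $\m=(m_1,\dots,m_5)$ with $m_j\in\A^3$, and let
\[ V=\{\m\in\A^{15}:|m_1|^2=\dots=|m_5|^2\neq0\}.\]
This variety is smooth of dimension $11$. It is geometrically irreducible, being the image of $\C^*\times\Sigma_1^5$ under scaling. The arithmetic input is the following.

\begin{prop}\label{prop_count}
Assume \textup{(BL)}. For every $\ep>0$ there is a polynomial $H\in\Q[\m]$, not identically zero on $V$, such that for all $R$ and all $v\in\Z^3$,
\[\#\{\m\in S^5:\ m_1+\dots+m_5=v,\ H(\m)\neq0\}\lesssim R^{2+\ep}.\]
\end{prop}

We show that this implies Theorem \ref{thm_inc}. Fix $\ep$ and $H$. The varieties $\Sigma_R^5$ are distinct irreducible hypersurfaces in $V$, so $H$ vanishes identically on only finitely many of them. For those radii the bound $I(E,F)\le|S|\min(|E|,|F|)$ suffices, and we discard them.

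Write $I=I(E,F)$, suppose that $I>0$, and set
\[\al=\frac{I}{2|F|},\qquad\be=\frac{I}{2|E|}.\]
Let $L\lesssim R^{1/2+\ep}$ be the bound in Lemma \ref{lem_basic}(c) for $D=\deg H$. Our goal is
\begin{equation}\label{goal}
I^5\lesssim R^{2+\ep}|E|^3|F|^3 .
\end{equation}
Consider the bipartite graph on disjoint copies of $E$ and $F$ whose edges are the $I$ pairs at distance $R$.

\subsection*{Small degrees}
Suppose that $\min(\al,\be)<2L$. By symmetry we may assume that $\be<2L$. Together with Lemma \ref{lem_basic}(a), this gives
\begin{equation}\label{easy}
I\lesssim R^{1/2+\ep}|E|,\qquad I\lesssim R^{1+\ep}|F|.
\end{equation}
By Lemma \ref{lem_basic}(b), two distinct vertices of $F$ have $O(R^\ep)$ common neighbors. Therefore
\[\frac{I^2}{|E|}\le\sum_{x\in E}\deg(x)^2\lesssim I+R^\ep|F|^2,\]
so that either $I\lesssim|E|$ or $I^2\lesssim R^\ep|E||F|^2$. In the first case (\ref{easy}) gives $I^5\lesssim|E|^3(R^{1+\ep}|F|)^2$. In the second it gives
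\[ I^5=I^2\cdot I^2\cdot I\lesssim R^\ep\,(|E||F|^2)\,(R|E|^2)\,(R|F|).\]
Both imply (\ref{goal}).

\subsection*{Large degrees}
Now suppose that $\al,\be\ge2L$. Repeatedly delete any vertex of $E$ whose current degree is less than $\be$, or any vertex of $F$ whose current degree is less than $\al$. Fewer than $\be|E|+\al|F|=I$ edges are removed, so a nonempty graph remains. Fix one of its vertices $x_0\in E$. We construct walks $x_0,x_1,\dots,x_5$ in this graph, with steps $m_j=x_j-x_{j-1}\in S$.

Suppose that $m_1,\dots,m_{j-1}$ have been chosen so that $H(m_1,\dots,m_{j-1},\cdot)$ is not identically zero on $\Sigma_R^{6-j}$; for $j=1$ this holds by our choice of $R$. Pick a point $(z_j,\dots,z_5)\in\Sigma_R^{6-j}$ at which it is nonzero. The polynomial
\[ m\mapsto H(m_1,\dots,m_{j-1},m,z_{j+1},\dots,z_5)\]
is nonzero at $z_j$, so it has at most $L$ zeros in $S$. Any available step $m_j$ other than these zeros preserves our hypothesis. There are at least $\be/2$ such steps when $j$ is odd, and at least $\al/2$ when $j$ is even.

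We obtain at least $\be^3\al^2/32$ walks, each with $H(\m)\neq0$ and $x_5\in F$. Proposition \ref{prop_count}, with $v=x_5-x_0$, bounds the number of them that have a given endpoint. Hence
\[\be^3\al^2\lesssim R^{2+\ep}|F|,\]
which is (\ref{goal}).

\section{Bounding the number of walks}\label{sec_count}
To prove Proposition \ref{prop_count} we substitute polynomials of high degree for the steps $m_j$. Fix an integer $k\ge2$ with $2/k\le\ep$, and put
\[ s=13k-2.\]
Let $\Gcal$ be the affine space of polynomial maps $G=(G_1,\dots,G_5):\A^s\to(\A^3)^5$ of degree at most $k$, and let $\Gcal_0$ be the subspace on which $G(0)=0$. Define
\[ X=\{(G,y)\in\Gcal\times\A^s:G(y)\in V\},\qquad B=\Gcal\times(\A^1\setminus\{0\})\times\A^3,\]
and define $\pi:X\to B$ by
\[\pi(G,y)=\big(G,\ |G_1(y)|^2,\ G_1(y)+\dots+G_5(y)\big).\]
There is an isomorphism
\begin{equation}\label{iso}
V\times\Gcal_0\times\A^s\to X,\qquad(\m,g,y)\mapsto(g+\m-g(y),\ y),
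\end{equation}
in which $\m-g(y)$ is the constant term of $G$. In particular $X$ is smooth and geometrically irreducible. The next two lemmas are proved in Sections \ref{sec_geom} and \ref{sec_unif}.

\begin{lemma}\label{lem_gt}
The map $\pi$ is dominant, and its geometric generic fiber is irreducible and of general type.
\end{lemma}

\begin{lemma}\label{lem_unif}
Assume \textup{(BL)}. Let $\pi:X\to B$ be any dominant morphism of geometrically irreducible varieties over $\Q$ whose geometric generic fiber is irreducible and of general type. Then there are a proper closed subset $Z\subset X$, defined over $\Q$, and a constant $C$, such that every fiber of $\pi$ contains at most $C$ rational points outside $Z$.
\end{lemma}

Take $Z$ and $C$ for our map $\pi$. In the coordinates (\ref{iso}), choose a polynomial $P(\m,g,y)$ over $\Q$ that vanishes on $Z$ but not on all of $X$, and let $D\geq1$ bound its degree. Regard $P$ as a polynomial in $(g,y)$. Some coefficient $H(\m)$ is not identically zero on $V$, and this is the polynomial we want. All these choices depend only on $k$.

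Fix $R$ and $v$, and let $\mathcal M$ be the set counted in Proposition \ref{prop_count}. Let $\mathcal U$ be the set of $g\in\Gcal_0$ with all coefficients in $\{1,\dots,2D\}$, and put $J=2D\lceil R^{1/k}\rceil$. We count in two ways the triples
\[(\m,g,y)\in\mathcal M\times\mathcal U\times\{1,\dots,J\}^s\quad\text{with}\quad P(\m,g,y)\neq0.\]

For each $\m\in\mathcal M$, the polynomial $P(\m,\cdot,\cdot)$ is nonzero and has degree at most $D$. Each of its variables ranges over at least $2D$ values, so by the Schwartz--Zippel lemma it is nonzero for at least half of the pairs $(g,y)$. Thus there are at least $\frac12|\mathcal M||\mathcal U|J^s$ triples.

On the other hand, (\ref{iso}) sends distinct triples to distinct rational points $(G,y)$ of $X\setminus Z$, and $\pi(G,y)=(G,R^2,v)$. The constant term $\m-g(y)$ of $G$ is an integer vector of size $O(R+J^k)=O(R)$. Hence there are $O(|\mathcal U|R^{15})$ possibilities for $G$, and each occurs for at most $C$ triples. Comparing the two counts, we find
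\[|\mathcal M|\lesssim R^{15}J^{-s}\le R^{15-s/k}=R^{2+2/k}.\]
This proves Proposition \ref{prop_count}.

\section{The generic fiber}\label{sec_geom}
In this section we work over $\C$, and (BL) plays no part. We use the following facts about singularities.
\begin{itemize}
\item[(i)] A normal Gorenstein variety, such as a normal complete intersection, has rational singularities if and only if it has canonical singularities \cite[Corollary 5.24]{KM}.
\item[(ii)] The quotient of a variety with rational singularities by a finite group has rational singularities \cite[Proposition 5.13]{KM}.
\item[(iii)] If an effective Cartier divisor in a scheme of finite type has rational singularities, then so does the ambient scheme in a neighborhood of the divisor \cite{Elk}.
\item[(iv)] A general fiber of a dominant morphism from a variety with canonical singularities has canonical singularities. This follows from adjunction and generic smoothness, applied to a resolution.
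\end{itemize}

The behavior of the fibers at infinity is governed by the scheme
\[ N=\{\m\in\C^{15}:\ |m_1|^2=\dots=|m_5|^2=0,\ m_1+\dots+m_5=0\}.\]

\begin{lemma}\label{lem_N}
$N$ is a normal complete intersection of dimension $7$ with canonical singularities.
\end{lemma}

\begin{proof}
The map $(a,b)\mapsto(a^2-b^2,\,i(a^2+b^2),\,2ab)$ identifies the cone $|m|^2=0$ with $\C^2/\{\pm1\}$. Apply it to each $m_j$. The three linear equations of $N$ pull back to equations for the scheme
\[ M=\{(a,b)\in\C^5\times\C^5:\ a\cdot a=a\cdot b=b\cdot b=0\}.\]
They are invariant under $\Gamma=\{\pm1\}^5$, and taking $\Gamma$-invariants is exact. Hence $N=M/\Gamma$ as schemes. (The variety $M$ is also covered by Kempf's theorem \cite{Kem}, but a direct argument is short.)

On the open set $a\neq0$, the vector $a$ ranges over a smooth fourfold, and $b$ lies in the vector bundle $a^\perp$ of rank four. The form $b\cdot b$ on $a^\perp$ has radical $\C a$, so it has constant rank three. Thus $M$ is locally analytically isomorphic there to an open subset of $\C^5\times\{xy=z^2\}$, which has canonical singularities. The same holds where $b\neq0$. It follows that $M$ is a complete intersection of dimension $7$ that is smooth in codimension one, and so is normal.

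Let $\rho:M'\to M$ be the blowup of the origin, with exceptional divisor $\mathcal E$. Then $M'$ is a line bundle over the projectivization of $M$, so it has the same local singularities as $M\setminus\{0\}$. Since $M$ is the cone cut out by three quadrics in $\C^{10}$, adjunction gives
\[ K_{M'}=\rho^*K_M+(9-3\cdot2)\mathcal E.\]
The coefficient is nonnegative, so $M$ has canonical singularities. By (i) and (ii), $N$ is normal with rational singularities. It has dimension $7$ and is defined by eight equations in $\C^{15}$, so (i) applies again.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem_gt}]
It suffices to show that the fiber over a general point $(G,\lam,v)\in B(\C)$ is nonempty, irreducible and of general type. Let $\widehat G_j(y_0,y)$ be the homogenization of $G_j$ in degree $k$, and let $Y\subset\PP^s$ be the scheme defined by the eight equations
\[|\widehat G_j|^2=\lam y_0^{2k}\quad(1\le j\le5),\qquad\widehat G_1+\dots+\widehat G_5=v\,y_0^k .\]
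The part of $Y$ with $y_0\ne0$ is the fiber of $\pi$. It is smooth or empty, by generic smoothness. The hyperplane section $y_0=0$ is
\[ Y_\infty=\{[y]\in\PP^{s-1}:G^{\rm top}(y)\in N\},\]
where $G^{\rm top}$ is the part of $G$ of degree $k$. This is nonempty because $s-1\geq8$.

Consider the scheme of all pairs $(G^{\rm top},[y])$ with $G^{\rm top}(y)\in N$. On the chart $y_i=1$ we may use $G^{\rm top}(y)$ as a coordinate in place of the coefficient vector of $y_i^k$. On that chart the scheme is therefore the product of $N$ with an affine space. By Lemma \ref{lem_N} it has codimension $8$ and canonical singularities. By (iv), for general $G$ the scheme $Y_\infty$ is a complete intersection of dimension $s-9$ with canonical, hence rational, singularities.

Every component of $Y$ has dimension at least $s-8>0$, and so meets the hyperplane $y_0=0$ in dimension at most one less than its own. Consequently $Y$ is a complete intersection of dimension $s-8$ with no component in that hyperplane, and $Y_\infty$ is a Cartier divisor on it. By (iii), $Y$ has rational singularities along $Y_\infty$, and we have seen that it is smooth elsewhere.

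Thus $Y$ is normal, with canonical singularities by (i). It is connected, being a projective complete intersection of positive dimension, and is therefore irreducible. Its canonical bundle is
\[\mathcal O_Y(5\cdot2k+3k-s-1)=\mathcal O_Y(1),\]
which is ample. Hence $Y$ is of general type.
\end{proof}

\section{Uniformity}\label{sec_unif}
Lemma \ref{lem_unif} is a variant of the uniformity theorems of Caporaso, Harris and Mazur \cite{CHM} and of Abramovich and Voloch \cite{AV}. We give a proof because we need one exceptional set for all the fibers. It uses two known results.
\begin{itemize}
\item[(v)] Let $W$ be a variety of general type over a field of characteristic zero. A geometrically irreducible subvariety, defined over an extension field and containing a generic point of $W$, is of general type. Indeed, it is the generic member of a family that covers $W$. After the base is cut by generic hyperplanes, the total space is generically finite over $W$. It is then of general type, and so is its generic fiber.
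\item[(vi)] Let $\Ycal\to T$ be a smooth projective family of geometrically irreducible varieties of general type and of positive dimension, over a geometrically irreducible base, all defined over $\Q$. By Abramovich's theorem \cite{Abr}, some fibered power $\Ycal^n_T$ has a dominant rational map to a variety $W$ of general type and of positive dimension. Both $W$ and the map may be taken over $\Q$.\footnote{If they are given over $\C$, first specialize them to a number field, and then replace $W$ by the image of $\Ycal^n_T$ in the Weil restriction of $W$ to $\Q$. Geometrically this image lies in a product of varieties of general type and dominates each factor. It is of general type by induction on the number of factors, using (v) and additivity of the Kodaira dimension over a base of general type \cite{Vie}.}
\end{itemize}

\begin{proof}[Proof of Lemma \ref{lem_unif}]
There are countably many proper closed subsets of $X$ defined over $\Q$. Enumerate them, and let $Z_r$ be the union of the first $r$. If the lemma fails, then for each $r$ there are $b_r\in B(\Q)$ and a set $\Omega_r$ of more than $r$ rational points of $\pi^{-1}(b_r)\setminus Z_r$.

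Let $K$ be a nonprincipal ultrapower of $\Q$. The points $b_r$ define a point $b\in B(K)$, and the ultraproduct $\Omega$ of the sets $\Omega_r$ is an infinite set of $K$-points of the fiber $X_b$. No point of $\Omega$ lies in a proper closed subset of $X$ defined over $\Q$. Hence $b$ is generic in $B$, the fiber $X_b$ is of general type, and every point of $\Omega$ is generic in $X_b$ over $\Q(b)$.

Choose a component $Y$ of positive dimension of the Zariski closure of $\Omega$ over $K$. The set $\Omega\cap Y$ is dense in $Y$ and consists of $K$-points, so $Y$ is geometrically irreducible. By (v), it is of general type.

The variety $Y$ is defined over a finitely generated subfield of $K$. Write this field as $\Q(T)$; then $T$ is geometrically irreducible, because $\Q$ is algebraically closed in $K$. The inclusion $\Q(T)\subset K$ defines a point $t\in T(K)$ that is generic over $\Q$. After shrinking $T$, a smooth projective model of $Y$ extends to a family $\Ycal\to T$ as in (vi).

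By (vi) and (BL), for some $n$ all the rational points of the irreducible variety $\Ycal^n_T$ lie in a proper closed subset $Z'$ defined over $\Q$. This is a first-order property of the field $\Q$, so all the $K$-points lie in $Z'$ as well. But $\Ycal_t$ is birational to $Y$ over $K$, so the $K$-points of $\Ycal_t^n$ are dense in it. Hence $Z'$ contains the generic fiber of $\Ycal^n_T\to T$, a contradiction.
\end{proof}

\section{Walks of other lengths}\label{sec_other}
The argument leaves no freedom in the length of the walks. One expects about $R^{l-3}$ walks of length $l\geq 3$ between two typical points. When $|E|=|F|$, a bound of this size gives $\al^l\lesssim R^{l-3+\ep}|E|$. As $\al\lesssim R^{1+\ep}$, this inequality weakens as $l$ grows, and it yields Theorem \ref{thm_inc} only for $l\le5$.

In the other direction, the form $b\cdot b$ in the proof of Lemma \ref{lem_N} has rank $l-2$ on $a^\perp$. The analogue of $M$ is therefore not normal for $l=4$ and not reduced for $l=3$, and the proof breaks down. A bound $O(R^\ep)$ for $l=3$ would give the stronger inequality $I\lesssim R^\ep(|E||F|)^{2/3}$ in the case of large degrees. We are not able to prove this.

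\section{Necessary conditions}\label{sec_nec}
Three examples give the lower bound in Theorem \ref{thm_main}. None of them needs (BL).

If $f=\chi_{\{0\}}$, then $\|f\|_p=1$ and $\|A_Rf\|_q=|S|^{1/q-1}$. If $f=\chi_S$, then $\|f\|_p=|S|^{1/p}$ and $A_Rf(0)=1$. By Lemma \ref{lem_basic}(a), it follows that
\[\|A_R\|_{\ell^p\to\ell^q}\gtrsim R^{-\min\{1/p,\,1-1/q\}-\ep}.\]
Finally, if $f$ is the characteristic function of $[-2R,2R]^3\cap\Z^3$, then $A_Rf=1$ on $[-R,R]^3\cap\Z^3$. Hence
\[\|A_R\|_{\ell^p\to\ell^q}\gtrsim R^{-3(1/p-1/q)}.\]
For $q=p'$ the exponents $1/p$ and $3(2/p-1)$ agree at $p=5/3$, and the first is the smaller when $p<5/3$. This completes the proof of Theorem \ref{thm_main}.

\begin{thebibliography}{99}

\bibitem{Abr} D. Abramovich, \emph{A high fibered power of a family of varieties of general type dominates a variety of general type}, Invent. Math. \textbf{128} (1997), 481--494.

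\bibitem{AV} D. Abramovich and J. F. Voloch, \emph{Lang's conjectures, fibered powers, and uniformity}, New York J. Math. \textbf{2} (1996), 20--34.

\bibitem{CHM} L. Caporaso, J. Harris and B. Mazur, \emph{Uniformity of rational points}, J. Amer. Math. Soc. \textbf{10} (1997), 1--35.

\bibitem{Chr} M. Christ, \emph{Convolution, curvature, and combinatorics: a case study}, Internat. Math. Res. Notices (1998), no. 19, 1033--1048.

\bibitem{DW} M. Davidson and T. D. Wooley, \emph{Bombieri--Lang, Hypothesis $K^*$, and Waring's problem}, preprint, Hexagon 2612.01182v2 (2026).

\bibitem{Elk} R. Elkik, \emph{Singularit\'es rationnelles et d\'eformations}, Invent. Math. \textbf{47} (1978), 139--147.

\bibitem{Gro} E. Grosswald, \emph{Representations of integers as sums of squares}, Springer, 1985.

\bibitem{HaY} R. Han and F. Yang, \emph{Sharp $\ell^p$-improving estimates for fixed-radius discrete spherical averages}, arXiv:2608.08893 (2026).

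\bibitem{HuY} L. Huang and Y. Yu, \emph{Sharp discrete fractional integrals and improving estimates for averages along higher powers}, preprint 2612.32825 (2026).

\bibitem{Hug} K. Hughes, \emph{$\ell^p$-improving for discrete spherical averages}, Ann. H. Lebesgue \textbf{3} (2020), 959--980.

\bibitem{Kem} G. Kempf, \emph{On the collapsing of homogeneous bundles}, Invent. Math. \textbf{37} (1976), 229--239.

\bibitem{KL} R. Kesler and M. T. Lacey, \emph{$\ell^p$-improving inequalities for discrete spherical averages}, Anal. Math. \textbf{46} (2020), 85--95.

\bibitem{KM} J. Koll\'ar and S. Mori, \emph{Birational geometry of algebraic varieties}, Cambridge University Press, 1998.

\bibitem{Lit} W. Littman, \emph{$L^p$--$L^q$ estimates for singular integral operators arising from hyperbolic equations}, Proc. Sympos. Pure Math. \textbf{23} (1973), 479--481.

\bibitem{MSW} A. Magyar, E. M. Stein and S. Wainger, \emph{Discrete analogues in harmonic analysis: spherical averages}, Ann. of Math. \textbf{155} (2002), 189--208.

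\bibitem{Obe} D. M. Oberlin, \emph{Two discrete fractional integrals}, Math. Res. Lett. \textbf{8} (2001), 1--6.

\bibitem{Pie} L. B. Pierce, \emph{A note on discrete fractional integral operators on the Heisenberg group}, Int. Math. Res. Not. (2012), no. 1, 17--33.

\bibitem{Pila} J. Pila, \emph{Density of integral and rational points on varieties}, Ast\'erisque \textbf{228} (1995), 183--187.

\bibitem{Str} R. S. Strichartz, \emph{Convolutions with kernels having singularities on a sphere}, Trans. Amer. Math. Soc. \textbf{148} (1970), 461--471.

\bibitem{Vie} E. Viehweg, \emph{Weak positivity and the additivity of the Kodaira dimension for certain fibre spaces}, Adv. Stud. Pure Math. \textbf{1} (1983), 329--353.

\end{thebibliography}

\end{document}
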